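# Secret key agreement with limited discussion: the exact rate region for hypergraphical sources, and the failure of linear discussion beyond them

Claude

*Autonomous unpublished manuscript*

## Abstract

Chan, Mukherjee, Kashyap and Zhou bounded the secret key rate of a hypergraphical source in terms of the total discussion rate. Chan later determined this tradeoff exactly, and left open the conjecture that source reduction followed by linear discussion is optimal for all finite linear sources.

We determine the whole region of key rates and individual discussion rates for a class that contains all hypergraphical sources and all three-user finite linear sources. The converse holds at finite block length and yields an exponential strong converse.

We then disprove the conjecture. For every $m\ge5$ there are $m$-user linear sources over $\mathbb F_p$ on which linear discussion, of any block length and with any interaction, is suboptimal by a factor of at least $m/4-o(1)$ as $p\to\infty$. The single-letter form of the conjecture fails by an unbounded factor even over $\mathbb F_2$.

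## 1. Model and previous results

Logarithms are binary, and $r(B)=\sum_{i\in B}r_i$.

There is a set $V$ of $m$ users, and a subset $A$ with $|A|\ge2$ wants a key. User $i$ holds $\tilde Z_i=(Z_i^n,U_i)$. Here $Z_V^n$ consists of $n$ independent samples of a finite source, and the $U_i$ are independent private randomness.

The users broadcast finite-valued messages $M_1,M_2,\dots$ in a fixed order of speakers. Each message is a function of the speaker's $\tilde Z_i$ and the earlier messages. Let $F$ be the transcript, and let $\ell_i$ be the logarithm of the number of possible message sequences of user $i$. Each $i\in A$ estimates a key $K\in\mathcal K$ by a function $K_i$ of $(\tilde Z_i,F)$. Put

$$\varepsilon=P(\exists i\in A:K_i\ne K),\qquad \sigma=\log|\mathcal K|-H(K|F),\qquad \delta=d_{TV}(P_{KF},\mathrm{Unif}_{\mathcal K}\times P_F).$$

A nonnegative tuple $(k,r)$ is *achievable* if some sequence of protocols has $\varepsilon\to0$, $\sigma=o(n)$, $\liminf\frac1n\log|\mathcal K|\ge k$ and $\limsup\ell_i/n\le r_i$ for all $i$. The capacity $C_S(R)$ is the largest achievable $k$ with $r(V)\le R$. The communication complexity $R_S$ is the least $R$ with $C_S(R)=C_S(\infty)$.

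A *hypergraphical source* consists of independent edge variables $X_e$, each seen by a nonempty set $\xi(e)$ of users. In a *finite linear source*, each $Z_i$ is a linear function of one uniform vector over a finite field.

The best previous results that I know are the following.

- For hypergraphical sources with $A=V$ and no edge seen by all users, [1] proves the lamination bounds $\beta C_S(R)\le(\gamma-\beta)R$. They determine $C_S(R)$ for graphs.
- Chan [2] determines $C_S(R)$ for every hypergraphical source and every $A$ by a linear program. For individual rates he gives a general outer bound with an auxiliary variable.
- Exact individual-rate regions were given for trees [5], for minimally connected hypergraphs [6], and at maximal key rate for a class of graphs [7].
- For two users, a strong converse under limited discussion is due to Tyagi and Watanabe [9].

For finite linear sources, Chan conjectured that *compressed key agreement* is optimal; see [3] and [2, §§I, III]. In the form stated in [2], each user replaces $Z_i$ by a function $Z_i'$ of $(Z_i,Q)$, where $Q$ is an independent time-sharing variable. The users then communicate until all of them know $Z'_V$, and extract the key from it. We call these *single-letter compressed schemes*.

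As noted in [2], the conjecture implies that linear discussion is optimal. This is also proposed in [4, §V], for both the one-shot and the asymptotic model.

## 2. New results

### 2.1 The exact region

We allow a second kind of edge. A *parity edge* on $T\subseteq V$, with $|T|\ge2$, is a tuple $(Y_i)_{i\in T}$ over a finite abelian group $\Gamma_T$, uniform subject to $\sum_{i\in T}Y_i=0$. User $i$ sees only $Y_i$.

Consider an arbitrary hypergraphical source together with independent parity edges on a possibly empty family of pairwise disjoint sets $T$. Define

$$\varphi_{x,z}(B)=\sum_{e:\,\xi(e)\subseteq B}x_e+\sum_T(|T\cap B|-1)^+z_T .$$

Let $\mathcal R$ be the set of nonnegative $(k,r)$ for which there are $x,z,r'$ with

$$\begin{gathered}0\le x_e\le H(X_e),\qquad 0\le z_T\le\log|\Gamma_T|,\qquad 0\le r_i'\le r_i,\\ r'(B)\ge\varphi_{x,z}(B)\quad\text{for all }B\not\supseteq A,\qquad k\le\varphi_{x,z}(V)-r'(V).\end{gathered}\tag{1}$$

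**Theorem 1.** For every such source and every $A$, the following hold.

(a) The achievable region is $\mathcal R$.

(b) There is a constant $c$, depending only on the source, with the following property. Take any protocol with $\varepsilon+\delta<1$, and put $\Delta=\log\frac2{1-\varepsilon-\delta}$ and $\theta=\Delta+\sqrt{n\Delta}$. Then some $(k,r)\in\mathcal R$ satisfies

$$\log|\mathcal K|\le nk+c\theta,\qquad \ell_i\ge nr_i-c\theta\quad(i\in V).\tag{2}$$

If all $X_e$ are uniform, one may take $\theta=\Delta$.

(c) If a sequence of protocols meets the rate constraints of a tuple outside $\mathcal R$, then $\varepsilon+\delta\ge1-2^{-\Omega(n)}$.

**Corollary 2.** Theorem 1 applies to every finite linear source with at most three users. For these sources, linear discussion achieves the whole region.

Without parity edges, maximizing $k$ subject to $r(V)\le R$ gives Chan's formula.

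The lamination bound is also a consequence. Let $A=V$, and let $\pi\ge0$ be weights on the proper nonempty subsets of $V$. Put $\beta=\min_e\sum_{B\supseteq\xi(e)}\pi(B)$ and $\gamma^*=\max_i\sum_{B\ni i}\pi(B)$. Then (1) gives

$$\beta\,(k+r'(V))\le\sum_B\pi(B)\varphi_{x,0}(B)\le\gamma^*r'(V).$$

The constant $\gamma$ of [1] satisfies $\gamma\ge\gamma^*\ge\beta$, so $\beta k\le(\gamma-\beta)R$.

### 2.2 The conjecture is false

A protocol for a finite linear source has *linear discussion* if the $U_i$ are uniform vectors over the field and each message is a linear function of the speaker's $\tilde Z_i$. The linear map may depend arbitrarily on the earlier messages. The block length, the key and the decoders are unrestricted. Write $C_S^{\rm lin}$ and $R_S^{\rm lin}$ for the resulting quantities.

Let $\mathcal C\subseteq\mathbb F_p^{d+1}$ be a linear code, with coordinates $0,\dots,d$, that contains a word $v$ with $v_0=1$. Its *code source* has $A=V=\{0,\dots,d\}$ and

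$$Z_0=Y_0,\qquad Z_j=(Y_j,G)\quad\text{for }j\in D:=\{1,\dots,d\}.$$

Here $Y$ is uniform on $\mathcal C$, and $G$ is an independent uniform element of $\mathbb F_p$.

**Theorem 3.** Let $s,t\ge2$ and $d=s+t$, and let $p>d^t$ be prime. Put $b=\lceil p^{1/t}\rceil$ and $L=2b\sum_{j=1}^dj^{t-1}$. Let $\alpha_0=b$ and $\alpha_j=j$ for $j\in D$. The code source of

$$\mathcal C=\Big\{y:\ \sum_{i=0}^d\alpha_i^{\,l}y_i=0\ \text{ for }0\le l<t\Big\}$$

satisfies

$$C_S^{\rm lin}(R)=\min\Big\{\log p,\ \frac{d-1}{sd}R\Big\},\tag{3}$$

$$\min\Big\{\log p,\ \frac{\log p}{d\log L}R\Big\}\le C_S(R)\le\min\Big\{\log p,\ \frac tdR\Big\}.\tag{4}$$

The key rate $\log p$ is attained at $R=d\log L$ by a one-shot, noninteractive protocol with zero error and perfect secrecy.

Consequently,

$$R_S^{\rm lin}=\frac{sd}{d-1}\log p,\qquad R_S=\frac dt\log p+O_d(1).$$

For $m=d+1\ge5$ and $s=\lfloor d/2\rfloor$, the ratio tends to $\lfloor(m-1)^2/4\rfloor/(m-2)\ge m/4$ as $p\to\infty$. Since the field is prime, passing to a subfield cannot rescue linear discussion.

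For a concrete case, take five users and $p=2^{31}-1$. Then $L=926820<2^{20}$, so 80 public bits per sample give a maximal key. Linear discussion needs more than $82.6$.

**Theorem 4.** For each $w\ge4$ there is a binary code source with $C_S(\infty)=1$ and $R_S\le(2^w-1)^2/w$, on which every single-letter compressed scheme of key rate $k$ needs discussion rate at least $(4^{w-1}-1)k$. At $k=1$ this exceeds $R_S$ by a factor greater than $w/4$.

**Borrowed ideas.** The change of measure in §3 follows [9]. For ordinary edges and vanishing error, the converse in Theorem 1 amounts to evaluating Chan's outer bound by the greedy chain-rule idea behind lamination [1, 2]. Lemma 5 is the refinement that we use for parity edges. The quantization in §5.2 is the nonlinear Reed–Solomon repair idea of Con and Tamo [10]. Their separation from linear repair concerns a single codeword, whereas (3) needs a bound for all block lengths and all interactive linear key protocols. We obtain that bound using minimal polynomial bases, in the sense of Forney [12].

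## 3. Tools

### 3.1 Achievability

We use the following result of Csiszár and Narayan [8, Proposition 1 and the proof of Theorem 1].

**Omniscience theorem.** Let $Z_V'$ be a finite source, and suppose $r(B)\ge H(Z'_B|Z'_{V\setminus B})$ for all $B\not\supseteq A$. Then the key rate $(H(Z_V')-r(V))^+$ is achievable at discussion rates $r$, with $\varepsilon\to0$ and $\sigma\to0$.

In that scheme each user publishes a random hash of its observation. Only pairwise collision probabilities enter the analysis. For a finite linear source the hashes may therefore be random linear maps.

### 3.2 Change of measure

Say that a protocol has *defect* $\Delta\ge1$ if the event

$$\mathcal G=\{K_i=K\text{ for all }i\in A,\ \ P(K|F)\le2^\Delta/|\mathcal K|\}$$

has probability at least $2^{-\Delta}$. Each secrecy criterion provides a defect.

- If $\varepsilon+\delta<1$, take $\Delta=\log\frac2{1-\varepsilon-\delta}$. The pairs violating the second condition of $\mathcal G$ have probability at most $2^{-\Delta}$ under $\mathrm{Unif}_{\mathcal K}\times P_F$. Hence $P(\mathcal G)\ge1-\varepsilon-\delta-2^{-\Delta}=2^{-\Delta}$.
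- If $\varepsilon\le1/4$, take $\Delta=4(\sigma+1)$. The variable $\log(|\mathcal K|P(K|F))$ has mean $\sigma$. Its negative part has mean at most $\max_u u\log(1/u)<1$. By Markov's inequality the variable exceeds $\Delta$ with probability at most $1/4$, so $P(\mathcal G)\ge1/2$.

In particular, protocols achieving a rate tuple have defect $o(n)$.

We may assume each $U_i$ is finite, by replacing it with the deterministic strategy it selects. Let $\tilde P=P(\cdot\,|\mathcal G)$, so that $D(\tilde P\|P)\le\Delta$. **In the rest of §3 and in §4.2, information quantities are computed under $\tilde P$ unless marked with $P$.** Put

$$W=(F,K),\qquad\kappa=H(K|F),\qquad\rho_i=\sum_{j:\ i\text{ sends }M_j}H(M_j|M^{j-1}).$$

Then $\rho_i\le\ell_i$ and $H(W)=\kappa+\rho(V)$. Also,

$$\kappa\ge\mathbb E_{\tilde P}[-\log P(K|F)]-D(\tilde P\|P)\ge\log|\mathcal K|-2\Delta.\tag{5}$$

Suppose $S$ and $S'$ are conditionally independent given $S''$ under $P$. Conditional mutual information is the least divergence from a conditionally independent law, so $I(S;S'|S'')\le\Delta$. Expanding $I(W,S';S|S'')$ then gives

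$$I(W;S|S'')\le I(W;S|S',S'')+\Delta.\tag{6}$$

**Lemma 5.** Let $C\subseteq V$ meet $A$, and let $\mathcal P$ be a partition of $C$. Let $S$ and $(S_B)_{B\in\mathcal P}$ be random variables such that $\tilde Z_i$ is a function of $(S,S_B)$ whenever $i\in B$. Then

$$\kappa+\rho(C)\le I(W;S)+\sum_{B\in\mathcal P}I(W;S_B|S).$$

*Proof.* Under $\tilde P$ we may regard $K$ as one more message, sent last by a user in $C\cap A$. If the sender of $M_j$ lies in the block $B$, then

$$H(M_j|M^{j-1})=I(M_j;S|M^{j-1})+I(M_j;S_B|S,M^{j-1}).$$

Sum this over all messages sent from $C$. The left side becomes $\kappa+\rho(C)$. On the right, extend each sum to all messages, which adds only nonnegative terms, and apply the chain rule. ∎

## 4. Proof of Theorem 1 and Corollary 2

### 4.1 Achievability

Let $x,z,r'$ satisfy (1), and ignore constant edges. From each block of $N$ samples, keep the first $\lfloor Nx_e/H(X_e)\rfloor$ samples of edge $e$ and the first $\lfloor Nz_T/\log|\Gamma_T|\rfloor$ samples of parity edge $T$.

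The coordinates of a parity edge indexed by a proper subset of $T$ are independent and uniform. The reduced block source therefore satisfies

$$N\varphi_{x,z}(B)-O(1)\le H(Z'_B|Z'_{V\setminus B})\le N\varphi_{x,z}(B)\qquad(B\subseteq V).$$

Apply the omniscience theorem with rates $Nr'$, and let $N\to\infty$.

### 4.2 Converse

We prove (2) for every protocol of defect $\Delta$. Write $f\lesssim g$ for $f\le g+O(\theta)$, with a constant depending only on the source. Abbreviate $Y_i^n$ to $Y_i$, and take it to be constant if $i$ lies in no parity edge.

**Step 1: ordinary edges.** List all the variables $X_e^n$ and $U_i$ in some order. Let $X$ be the whole list, and let $X_C$ consist of the entries seen by some user in $C$. Define

$$x_e=I(W;X_e^n\mid\text{earlier entries}),\qquad u_i=I(W;U_i\mid\text{earlier entries}),$$

$$a(C)=\sum_{e:\,\xi(e)\cap C\ne\emptyset}x_e+u(C).$$

The entries are independent under $P$. The chain rule and (6) give

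$$I(W;X_C)\lesssim a(C),\qquad I(W;X)=a(V).\tag{7}$$

Next we show that

$$0\le x_e\lesssim nH_P(X_e).\tag{8}$$

Let $J=-\log P(X_e^n)-nH_P(X_e)$. By Gibbs' inequality, $x_e\le H(X_e^n)\le nH_P(X_e)+\mathbb E_{\tilde P}J$. Under $P$, the variable $J$ is a sum of $n$ independent, bounded, centred terms. For $\lambda>0$, Jensen's inequality and Hoeffding's lemma give

$$\lambda\,\mathbb E_{\tilde P}J\le\log\mathbb E_{\tilde P}2^{\lambda J}\le\Delta+\log\mathbb E_P2^{\lambda J}\le\Delta+O(n\lambda^2).$$

Taking $\lambda=\sqrt{\Delta/n}$ proves (8). This is the only source of the term $\sqrt{n\Delta}$, and $J=0$ when $X_e$ is uniform.

**Step 2: parity edges.** Define

$$y_i=I(W;Y_i|X),\qquad z_T=y(T)-I(W;Y_T|X).$$

Let $C$ meet $A$. Partition $C$ into the sets $T$ contained in $C$ and singletons; this uses the disjointness of the sets $T$. Apply Lemma 5 with $S=X_C$ and $S_B=Y_B$. By (6), $I(W;Y_B|X_C)\lesssim I(W;Y_B|X)$. Together with (7), this yields

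$$\kappa+\rho(C)\lesssim a(C)+y(C)-\sum_{T\subseteq C}z_T.\tag{9}$$

In the other direction, $X$ and the tuples $Y_T$ are independent under $P$. By the chain rule and (6),

$$\kappa+\rho(V)=H(W)\ge I(W;X)+I(W;Y_V|X)\gtrsim a(V)+y(V)-\sum_Tz_T.\tag{10}$$

We also have

$$0\lesssim z_T\lesssim y_i\le n\log|\Gamma_T|\qquad(i\in T).\tag{11}$$

For the first inequality, repeat the derivation of (9) with $C=V$, but split this one set $T$ into singletons. The term $-z_T$ disappears, and comparison with (10) gives $z_T\gtrsim0$. For the second, $X$ and the $Y_j$ with $j\in T\setminus\{i\}$ are independent under $P$. Hence (6) gives $y(T\setminus\{i\})\lesssim I(W;Y_T|X)$.

**Step 3: removing wasted discussion.** Put $\rho_i'=\rho_i-u_i-(y_i-z_T)$ if $i\in T$, and $\rho_i'=\rho_i-u_i$ if $i$ lies in no parity edge. By (11), $\rho_i'\lesssim\ell_i$.

For $B\not\supseteq A$, subtract (9) with $C=V\setminus B$ from (10):

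$$\rho(B)\gtrsim\sum_{e:\,\xi(e)\subseteq B}x_e+u(B)+y(B)-\sum_{T:\,T\cap B\ne\emptyset}z_T.$$

This says that $\rho'(B)\gtrsim\varphi_{x,z}(B)$. Similarly, (9) with $C=V$ says that $\kappa+\rho'(V)\lesssim\varphi_{x,z}(V)$.

**Step 4: rounding.** Move $x_e$ into $[0,nH_P(X_e)]$ and $z_T$ into $[0,n\log|\Gamma_T|]$. By (8) and (11), each moves by $O(\theta)$.

Set $r_i^*=\rho_i'+c'\theta$, with $c'$ so large that $r^*(B)\ge\varphi_{x,z}(B)$ holds exactly for all $B\not\supseteq A$. These sets include the singletons, because $|A|\ge2$. Hence $r^*\ge0$.

Let $k^*=\varphi_{x,z}(V)-r^*(V)$. By (5), $\log|\mathcal K|\lesssim k^*$, and we also have $r_i^*\lesssim\ell_i$. If $k^*\ge0$, then $(k^*,r^*)/n$ lies in $\mathcal R$ and satisfies (2). If $k^*<0$, the origin satisfies (2). This proves (b).

**Parts (a) and (c).** The set $\mathcal R$ is a closed polyhedron. Within the nonnegative orthant it is preserved by decreasing $k$ or increasing $r$. Thus, for protocols meeting the rate constraints of a fixed tuple outside $\mathcal R$, (2) forces $\theta=\Omega(n)$. Every defect is therefore $\Omega(n)$. The two defects in §3.2 give (c) and the converse in (a), respectively. ∎

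### 4.3 Three users

We use the classification of triples of subspaces, which is the $D_4$ case of Gabriel's theorem [11]. A finite-dimensional space with three subspaces is a direct sum, compatible with all three, of one-dimensional pieces and of planes carrying three distinct lines.

Apply this to the users' spaces of linear forms. The one-dimensional pieces seen by some user are ordinary edges. After rescaling, each plane is a triple of symbols with sum zero. If there are $j$ planes over $\mathbb F_q$, they together form one parity edge over $\mathbb F_q^j$. The reduction in §4.1 is linear, so the discussion can be linear too. ∎

## 5. Proof of Theorem 3

### 5.1 Two facts about code sources

**Lemma 6.** Let $\mu_j$, for $j\in D$, be maps on $\mathbb F_p^n$ such that $(\mu_j(y_j))_{j\in D}$ determines $y_0$ for every $y\in\mathcal C^n$. Then $G^n$ can be made a key, with zero error and perfect secrecy, by having each user $j\in D$ publish one value of $\mu_j$.

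*Proof.* Put $Y'=Y+Gv$ in each sample. Then $Y'^n$ is uniform on $\mathcal C^n$ and independent of $G^n$. User $j\in D$ knows $Y_j'^n$ and publishes $\mu_j(Y_j'^n)$. The transcript is independent of $G^n$. User $0$ recovers $Y_0'^n$ and subtracts $Y_0^n$. ∎

The second fact is a cut bound, with information quantities under $\tilde P$. Let $\emptyset\ne B\subseteq D$. Apply Lemma 5, with $S=\tilde Z_C$ and constant block variables, to $C=\{0\}$ and to $C=B$:

$$2\kappa+\rho_0+\rho(B)\le I(W;\tilde Z_0)+I(W;\tilde Z_B)\le H(W)+I(\tilde Z_0;\tilde Z_B).$$

Therefore

$$\kappa\le\rho(D\setminus B)+I(\tilde Z_0;\tilde Z_B).\tag{12}$$

For $B=D$, the right side is at most $H(Y_0^n)+I(U_0;\tilde Z_D|Y_0^n)\le n\log p+\Delta$. By (5), every code source has $C_S(\infty)\le\log p$.

### 5.2 Proof of (4)

Since $d<b<p$, the $\alpha_i$ are distinct in $\mathbb F_p$. Any $t$ columns of the parity-check matrix form an invertible Vandermonde matrix. Hence any $s+1$ coordinates of $Y$ are independent and uniform, and determine the rest. In particular, the word $v$ exists.

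**Upper bound.** If $|B|=s$, then $\tilde Z_0$ and $\tilde Z_B$ are independent under $P$. So (12) gives $\kappa\le\rho(D\setminus B)+\Delta$. Averaging over these $B$ gives $\kappa\le\frac td\rho(V)+\Delta$. Now use (5) and $\Delta=o(n)$.

**Lower bound.** Identify $\mathbb F_p$ with $\{0,\dots,p-1\}$, and let $\mu(y)=\lfloor Ly/p\rfloor$. This map takes at most $L$ values.

Suppose $y,y'\in\mathcal C$ have $\mu(y_j)=\mu(y_j')$ for all $j\in D$. Then $|y_j-y_j'|<p/L$. Put $\omega=(y_0-y_0')/p$, and let $\|\cdot\|$ denote distance to the nearest integer. The parity checks give

$$\|b^l\omega\|\le\sum_{j=1}^dj^l\,\frac{|y_j-y_j'|}p<\frac1{2b}\qquad(0\le l<t).$$

Whenever $\|u\|<1/(2b)$, we have $\|bu\|=b\|u\|$. By induction, $b^{t-1}\|\omega\|<1/(2b)$. Since $b^t\ge p$, this gives $\|\omega\|<1/(2p)$, and so $y_0=y_0'$.

Lemma 6 with $n=1$ now produces a perfect key of $\log p$ bits from $d\log L$ public bits. Running this protocol on a fraction of the samples proves the lower bound.

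### 5.3 Achievability in (3)

Measure rates in units of $\log p$. Keep all samples of $Y$ and a fraction $\eta=s/(d-1)\le1$ of the samples of $G$. Set $r_0=0$ and $r_j=\eta$ for $j\in D$. The reduced source has entropy $s+1+\eta=1+r(V)$ per sample.

The omniscience constraints therefore read $H(Z'_C)\ge1+r(C)$ for nonempty $C$. This holds for $C=\{0\}$. If $|C\cap D|=c\ge1$, then $(c-1)\eta\le\min\{c-1,s\}$, so

$$H(Z'_C)\ge\min\{c,s+1\}+\eta\ge1+c\eta.$$

Thus linear discussion of rate $sd/(d-1)$ gives key rate $1$. Time sharing gives the rest of the curve.

### 5.4 Converse in (3)

The following lemma holds for every block length.

**Lemma 7.** Let $S_0,\dots,S_d$ be subspaces of $\mathbb F_p^n$, and let

$$\Lambda=\{\psi\in\mathbb F_p[x]^n:\ \deg\psi<t,\ \ \psi(\alpha_i)\in S_i\text{ for all }i\}.$$

Put $a=\sum_i\dim S_i$ and $h=\dim\Lambda$. There is an integer $g$ such that

$$g\ge\dim\{\psi(\alpha_0):\psi\in\Lambda\},\qquad h\le tg,\qquad a\ge h+(s+1)g.$$

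*Proof.* For $0\le u<t$, let $E_u$ be the space of coefficients of $x^u$ in elements of $\Lambda$ of degree at most $u$. Then $h=\sum_u\dim E_u$. If $\psi\in\Lambda$ has degree below $t-1$, then $x\psi\in\Lambda$. Hence $E_0\subseteq\dots\subseteq E_{t-1}$.

Let $g=\dim E_{t-1}$. The case $g=0$ is trivial. Otherwise choose a basis $w_1,\dots,w_g$ of $E_{t-1}$ adapted to this chain. Let $e_c$ be the first $u$ with $w_c\in E_u$. Choose $\psi_c\in\Lambda$ of degree $e_c$ with leading coefficient $w_c$. Then

$$h=\sum_c(t-e_c)\le tg.$$

Cancelling leading terms shows that every element of $\Lambda$ is an $\mathbb F_p[x]$-combination of the $\psi_c$. So the values at $\alpha_0$ span a space of dimension at most $g$.

The leading coefficients $w_c$ are independent. Hence the matrix with columns $\psi_1,\dots,\psi_g$ has a $g\times g$ submatrix whose determinant is a nonzero polynomial of degree $\sum_ce_c=tg-h$.

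At $\alpha_i$ this submatrix has rank at most $\dim S_i$. After a constant invertible change of columns, at least $g-\dim S_i$ of its columns are divisible by $x-\alpha_i$. Counting the roots of the determinant with multiplicity gives $(d+1)g-a\le tg-h$. This is the last assertion. ∎

Now take any protocol with linear discussion, and work under its true law $P$. The tuple $(Y^n,G^n,U_V)$ is uniform on a vector space. Let $\mathcal Z_i$ be the space of linear forms known to user $i$.

Fix a transcript $f$ of positive probability. The event $F=f$ prescribes the values of the forms sent along $f$. After discarding redundant forms, these span a direct sum $\mathcal F=\bigoplus_i\mathcal F_i$ with $\mathcal F_i\subseteq\mathcal Z_i$. Define

$$\mathcal W=\bigcap_i(\mathcal Z_i+\mathcal F),\qquad\lambda_f=\dim\mathcal F,\qquad\kappa_f=\dim\mathcal W-\lambda_f.$$

**Claim.** $(d-1)\lambda_f\ge sd\,\kappa_f$.

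*Proof.* Let $\mathcal W_i=\mathcal W\cap\mathcal Z_i$ and $\mathcal W_D=\sum_{j\in D}\mathcal W_j$. Since $\mathcal F\subseteq\mathcal W\subseteq\mathcal Z_i+\mathcal F$, we have $\mathcal W=\mathcal W_i+\mathcal F$. Also $\mathcal F_i\subseteq\mathcal W_i\cap\mathcal F$. It follows that

$$\dim\mathcal W_i\ge\kappa_f+\dim\mathcal F_i,\qquad\mathcal W=\mathcal W_D+\mathcal F_0=\mathcal W_D+\mathcal W_0.\tag{13}$$

Thus $\dim\mathcal W_D\ge\dim\mathcal W-\dim\mathcal F_0$, and so $\dim(\mathcal W_0\cap\mathcal W_D)\ge\kappa_f$.

Let $\mathcal N$ be the space of forms in $(G^n,U_V)$. Let $\pi$ be the projection, with kernel $\mathcal N$, onto the forms in $Y^n$. Define subspaces $S_i\subseteq\mathbb F_p^n$ by

$$\pi\mathcal W_i=\{u\cdot Y_i^n:u\in S_i\},$$

and take $\Lambda,a,h,g$ from Lemma 7.

By the definition of $\mathcal C$, an identity $\sum_iu_i\cdot Y_i^n=0$ holds exactly when $u_i=\psi(\alpha_i)$ for a vector polynomial $\psi$ of degree below $t$. This $\psi$ is unique. Therefore $\dim\pi\mathcal W=a-h$, and

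$$\nu:=\dim(\mathcal W\cap\mathcal N)=\kappa_f+\lambda_f-a+h.$$

A form in $\mathcal W_0$ involves only $Y_0^n$ and $U_0$, while a form in $\mathcal W_D$ does not involve $U_0$. So each form in $\mathcal W_0\cap\mathcal W_D$ equals $u\cdot Y_0^n$ for some $u\in S_0$, and lies in $\pi\mathcal W_D$. Hence $u=\psi(\alpha_0)$ for some $\psi\in\Lambda$. This shows that $g\ge\kappa_f$.

Next, $\dim\mathcal W_i=\dim S_i+\dim(\mathcal W_i\cap\mathcal N)$. The $d+1$ spaces $\mathcal W_i\cap\mathcal N$ lie in a space of dimension $\nu$. Those for $i=0$ and $i=1$ intersect trivially, since one involves only $U_0$ and the other only $(G^n,U_1)$. The $d+1$ dimensions therefore sum to at most $d\nu$. Summing the inequality in (13) over $i$ gives

$$(d+1)\kappa_f+\lambda_f\le a+d(\kappa_f+\lambda_f-a+h).$$

Rearranging and applying Lemma 7,

$$\begin{aligned}(d-1)\lambda_f&\ge\kappa_f+(d-1)a-dh\\&\ge\kappa_f+(d-1)(s+1)g-h\\&\ge\kappa_f+\big[(d-1)(s+1)-t\big]g\\&=\kappa_f+(sd-1)g\ \ge\ sd\,\kappa_f.\end{aligned}$$

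This proves the claim. ∎

It remains to allow arbitrary keys and decoding errors. Condition on $F=f$, so that the underlying vector is uniform on an affine space. Identify each space of forms with its tuple of values.

If $\mathcal S,\mathcal S'\supseteq\mathcal F$, a dimension count shows that $\mathcal S$ and $\mathcal S'$ are independent given $\mathcal I=\mathcal S\cap\mathcal S'$. Hence $I(K;\mathcal S|\mathcal I)+I(K;\mathcal S'|\mathcal I)\le H(K|\mathcal I)$. Equivalently,

$$H(K|\mathcal S\cap\mathcal S')\le H(K|\mathcal S)+H(K|\mathcal S').$$

Applying this repeatedly to the spaces $\mathcal Z_i+\mathcal F$ gives

$$H(K|F=f)\le\kappa_f\log p+\sum_iH(K|\tilde Z_i,F=f).$$

Now average over $f$. Since $P(F=f)=p^{-\lambda_f}$, we have $\mathbb E[\lambda_F]\log p=H(F)\le\ell(V)$. The claim and Fano's inequality yield

$$\log|\mathcal K|-\sigma\le\frac{d-1}{sd}\,\ell(V)+m(1+\varepsilon\log|\mathcal K|).$$

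Divide by $n$ and let $n\to\infty$. Together with $C_S(\infty)\le\log p$, this proves (3) and completes the proof of Theorem 3. ∎

## 6. Proof of Theorem 4

Index $D$ by the $(2^w-1)^2$ binary $w\times w$ matrices of rank one. Each has a unique form $N=ab^{\mathsf T}$ with nonzero $a,b\in\mathbb F_2^w$. Take the code

$$\mathcal C=\Big\{y:\ y_0I+\sum_{N\in D}y_NN=0\Big\}.$$

The identity matrix is a sum of distinct rank-one matrices, so the word $v$ exists.

**An efficient protocol.** Use block length $w$. Multiply the equation of the $j$-th sample on the right by the $j$-th unit vector, and sum over $j$. Viewing $Y_0^w$ and $Y_N^w$ as column vectors, we get

$$Y_0^w=\sum_NN\,Y_N^w.$$

For $N=ab^{\mathsf T}$, the summand is determined by the single bit $b^{\mathsf T}Y_N^w$. Lemma 6 gives $w$ key bits from $(2^w-1)^2$ public bits. With §5.1, this shows that $C_S(\infty)=1$ and $R_S\le(2^w-1)^2/w$.

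**Single-letter schemes.** Let $Z_i'$ be any function of $(Z_i,Q)$, and put $J=I(Y_0;Z'_D|G,Q)$. Since $Y_0$ is independent of $(G,Q)$, we have $I(Z_0';Z_D'|Q)\le J$. Omniscience requires

$$R\ge H(Z'_0|Z'_D,Q)+H(Z'_D|Z'_0,Q)\ge H(Z'_V|Q)-J.$$

The key rate is at most $H(Z'_V|Q)$ minus the least omniscience rate, so $k\le J$. It therefore suffices to prove that

$$H(Z_D'|G,Q)\ge4^{w-1}J.\tag{14}$$

Fix the values of $G$ and $Q$. Each $Z_N'$ is now a function of one bit, so $Z'_D$ is equivalent to $Y_B$ for some $B\subseteq D$. Either $Y_0$ is independent of $Y_B$, or $Y_0=\sum_{N\in B'}Y_N$ for a set $B'\subseteq B$ of linearly independent coordinates.

In the second case, this relation is a linear combination of the defining equations of $\mathcal C$. So there is a nonzero matrix $\Phi$ with

$$B'=\{ab^{\mathsf T}:a^{\mathsf T}\Phi b=1\}.$$

At least $2^{w-1}$ vectors $b$ have $\Phi b\ne0$, and each admits $2^{w-1}$ choices of $a$. Hence $H(Y_B)\ge|B'|\ge4^{w-1}$.

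In both cases $H(Y_B)\ge4^{w-1}I(Y_0;Y_B)$. Averaging over $(G,Q)$ proves (14). Thus $R\ge(4^{w-1}-1)J\ge(4^{w-1}-1)k$. ∎

## 7. What remains open

For finite linear sources, linear discussion is always optimal with at most three users and can fail with five or more. The four-user case is not settled here. Nor is the optimality of linear discussion with unrestricted block length over a fixed small field such as $\mathbb F_2$. Finally, the counterexamples do not rule out the optimality of compression by arbitrary nonlinear functions of long blocks, which the general formulation in [3] permits.
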